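\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\newcommand{\de}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\tA}{\mathtt A}
\newcommand{\tB}{\mathtt B}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

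\title{\bf Almost all cnoidal waves of the\\ Serre--Green--Naghdi equations are unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periodic traveling waves of the one-dimensional Serre--Green--Naghdi equations form, up to symmetries, an explicit two-parameter family. Modulation theory finds no instability in this family, and numerical spectra have indicated a stable region at small amplitude. We prove that there is no stable region: the waves are spectrally unstable on an open set of parameters of full measure, with no restriction on the amplitude. The proof shows that stability forces a double Floquet multiplier at a nonzero frequency, and that this happens only on a null set. Near two sides of the parameter triangle there are no exceptions. For every wavelength, all waves of small amplitude $a$ have an isola of unstable eigenvalues of size $a^2$, which we compute. For every amplitude, all sufficiently short waves have unbounded unstable spectrum.
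\end{abstract}

\tableofcontents

\section{Introduction and main results}

The Serre--Green--Naghdi (SGN) equations \cite{Serre,GN} are the standard dispersive model for shallow water waves of large amplitude, and they are rigorously justified from the Euler equations \cite{AL}. Their periodic traveling waves, called cnoidal waves, are the building blocks of the theory of undular bores \cite{EGS}. A basic question is which of these waves are stable.

We first recall what is known. Small solitary waves are linearly stable by a theorem of Li \cite{Li}. For periodic waves the available evidence is of two kinds.
\begin{itemize}
\item \emph{Long perturbations.} The Whitham modulation system was studied by El--Grimshaw--Smyth \cite{EGS} and by Tkachenko--Gavrilyuk--Shyue \cite{TGS}. The latter found it strictly hyperbolic at all amplitudes. Thus no Benjamin--Feir instability is expected.
\item \emph{General perturbations.} Carter--Cienfuegos \cite{CC} computed the Floquet spectrum numerically. They concluded that waves of small amplitude and steepness are stable, and that large or steep waves are unstable. See also \cite{MID}, where one of the resulting thresholds is quoted.
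\end{itemize}
We are not aware of any rigorous result that decides the spectral stability of a cnoidal wave of this system.

In other Hamiltonian models, small waves can be destabilized by collisions of nonzero eigenvalues with opposite Krein signatures \cite{MS,DO,DT}. This has been proved for Stokes waves by Hur--Yang \cite{HY} and Berti--Corsi--Maspero--Ventura \cite{BCMV}, and for the electronic Euler--Poisson system by Noble--Rodrigues--Sun \cite{NRS}. Recently Rodrigues--Sun--Yang \cite{RSY} proved that generic Stokes waves of any amplitude are unstable. They attach analytic indices to the infinitely many collisions at large frequency, and propagate their nonvanishing from small amplitude. We also use analyticity in the wave parameters, but their construction does not carry over. The SGN dispersion relation is bounded, so only finitely many orders of collision occur, and at finite amplitude no asymptotic regime locates them.

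In this paper we show that the stable region does not exist. In informal terms:

\begin{teo}\label{thm:informal}
Almost every cnoidal wave of the SGN equations is spectrally unstable under one-dimensional perturbations. For any given wavelength, every cnoidal wave of sufficiently small amplitude is unstable.
\end{teo}

The precise statements are Theorems \ref{thm:generic}, \ref{thm:small} and \ref{thm:short}. We do not know whether the exceptional null set is empty.

\paragraph{The SGN equations.} With gravity equal to $1$, the depth $h>0$ and the velocity $u$ satisfy
\begin{equation}\label{SGN}
h_t+(hu)_x=0,\qquad h\dot u+p_x=0,\qquad p=\tfrac12h^2+\tfrac13h^2\ddot h ,
\end{equation}
where the dot denotes $\pa_t+u\pa_x$.

\paragraph{Cnoidal waves.} By Galilean invariance we may take the wave to be a stationary solution $(H,U)(x)$, with pressure $P$. The flux $\sigma=HU$ is a nonzero constant, which we take positive by reflection. We use as variable the time $s$ along a particle path, $\de x/\de s=\sigma/H$, and write $'=\pa_s$. Then, for constants $P_0$ and $E$,
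\begin{equation}\label{profile}
P=P_0-\frac{\sigma^2}{H},\qquad H''=\frac{3P}{H^2}-\frac32,\qquad (H')^2=\frac{3R(H)}{H^2},
\end{equation}
where
\[
R(H):=-H^3+EH^2-2P_0H+\sigma^2=(H-h_1)(H-h_2)(h_3-H).
\]
Nonconstant periodic waves correspond to $0<h_1<h_2<h_3$, and they oscillate between $h_2$ and $h_3$. By scaling we set $h_2=1-a$, $h_3=1+a$, $h_1=b$. With the crest at $s=0$,
\begin{equation}\label{param}
H=1+a\cos\varphi,\quad \varphi'=\frac{\sqrt{3(H-b)}}{H},\quad\varphi(0)=0,\qquad \sigma^2=b(1-a^2),\quad 2P_0=1-a^2+2b .
\end{equation}
The cnoidal waves are thus parameterized by the triangle
\[
\cP:=\{q=(a,b):\ a>0,\ b>0,\ a+b<1\}.
\]
The side $a=0$ consists of the linear waves, of wave number $\sqrt{3(1-b)/b}$. The side $a+b=1$ consists of the solitary waves, and the wavelength tends to zero as $b\to0$.

The function $H$ is even in $s$. We call $T$ its period and set $\Omega:=2\pi/T$. Formulas \eqref{param} define $T$ and $H(Tt)$, $t\in\R/\Z$, as real analytic functions of $q$ on the larger convex set
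\[
\cQ:=\{(a,b):\ |a|<1,\ b<1-|a|\},
\]
and \eqref{profile} holds there too. Whenever $q$ varies, the rescaling $s=Tt$ is understood. We put
\begin{equation}\label{QL}
Q:=6PH^{-3},\qquad L_0:=-\pa_s^2-Q+3\sigma^2H^{-4}.
\end{equation}
The operator $L_0$ is the linearization of the second equation in \eqref{profile}, so $L_0H'=0$.

\paragraph{Linearization at a cnoidal wave.} A wave is \emph{spectrally unstable} if the linearization of \eqref{SGN} has a nonzero solution $e^{\lambda t}(\tilde h,\tilde u)(x)$, smooth and bounded in $x$, with $\Re\lambda>0$. Otherwise it is \emph{spectrally stable}. We look for such solutions in terms of a particle displacement $\xi$,
\begin{equation}\label{euler}
\tilde h=-(H\xi)_x,\qquad \tilde u=(\lambda+\pa_s)\xi-U_x\xi .
\end{equation}
For $\lambda\ne0$ this map is injective: if $\tilde h=0$ then $\xi$ is a multiple of $U$, and so $\tilde u=\lambda\xi$.

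For a quantity $f$ with stationary value $F$ and perturbation $\tilde f$, set $\delta f:=\tilde f+\xi F_x$. From \eqref{euler} one gets
\[
\delta u=(\lambda+\pa_s)\xi,\qquad \delta(\dot f)=(\lambda+\pa_s)\delta f,\qquad \delta(f_x/h)=\sigma^{-1}(\delta f)' .
\]
The mass equation reads $(1/h)^{\textstyle\cdot}=u_x/h$, so its linearization holds identically. With $\eta:=\delta h$ and $\varpi:=\delta p$, what remains is
\begin{equation}\label{lin}
\eta=-\sigma^{-1}H^2\xi',\qquad \varpi=\frac{2P}{H}\eta+\frac{H^2}{3}(\lambda+\pa_s)^2\eta,\qquad \sigma(\lambda+\pa_s)^2\xi+\varpi'=0 .
\end{equation}

\paragraph{Bloch--Floquet operator and monodromy matrix.} We use \eqref{lin} in two forms. First we eliminate $\eta$ and $\varpi$. Put $\lambda=\im\omega$ and take $\xi$ equal to $e^{\im\kappa s}$ times a periodic function. That function must lie in the kernel of
\begin{equation}\label{L}
\cL(\omega,\kappa):=\tfrac13KH^2D^2H^2K-2K\,PH\,K+\sigma^2D^2,\qquad K:=-\im\pa_s+\kappa,\quad D:=K+\omega .
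\end{equation}
This is a fourth order elliptic operator on $L^2(\R/T\Z)$. For real $\kappa$ we have $\cL(\omega,\kappa)^*=\cL(\bar\omega,\kappa)$, and $\cL(\omega,\kappa+\Omega)$ is unitarily equivalent to $\cL(\omega,\kappa)$.

Eliminating $\xi$ instead, we get
\begin{equation}\label{sys}
(\lambda+\pa_s)^2\eta+Q\eta=3H^{-2}\varpi,\qquad \varpi''=\sigma^2(\lambda+\pa_s)^2(H^{-2}\eta).
\end{equation}
This system makes sense for all $q\in\cQ$. For $\Psi:=(\eta,(\lambda+\pa_s)\eta,\varpi,\varpi')$ it reads $\Psi'=(V(s)-\lambda J)\Psi$, where $J:=\diag(1,1,0,0)$ and
\begin{equation}\label{V}
V:=\begin{pmatrix}0&1&0&0\\-Q&0&3H^{-2}&0\\0&0&0&1\\ \sigma^2\big((H^{-2})''-QH^{-2}\big)&2\sigma^2(H^{-2})'&3\sigma^2H^{-4}&0\end{pmatrix}.
\end{equation}
Let $M(\lambda)$ be its monodromy matrix, so that $\det M=e^{-2\lambda T}$, and let
\[
\cD(\lambda,\kappa):=\det\big(M(\lambda)-e^{\im\kappa T}\big).
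\]
If $\lambda\neq0$ and $b>0$, each solution of \eqref{sys} comes from exactly one solution of \eqref{lin}, namely
$\xi=\lambda^{-2}\big(\sigma(\pa_s+2\lambda)(H^{-2}\eta)-\sigma^{-1}\varpi'\big)$. Hence
\begin{equation}\label{kernels}
\ker\cL(\omega,\kappa)\simeq\ker\big(M(\im\omega)-e^{\im\kappa T}\big)\qquad\text{for }\omega\ne0 .
\end{equation}
For real $\kappa$ we call the zeros of $\cD(\cdot,\kappa)$ \emph{eigenvalues}. By \eqref{kernels} they are symmetric about the imaginary axis, and any eigenvalue off that axis makes the wave spectrally unstable.

Finally, let $\tA$ and $\tB$ be the monodromy matrices of the diagonal blocks of $V$, that is, of the Hill equations
\begin{equation}\label{hill}
\eta''+Q\eta=0\qquad\text{and}\qquad \varpi''=3\sigma^2H^{-4}\varpi .
\end{equation}
Both have determinant $1$. If $b>0$ then $\tr\tB>2$, so $\tB$ has no eigenvalue on the unit circle.

\paragraph{Main results.} The first theorem covers all amplitudes.

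\begin{teo}[Generic instability]\label{thm:generic}
There is an open subset of $\cP$, whose complement in $\cP$ has Lebesgue measure zero, on which the cnoidal waves are spectrally unstable.
\end{teo}

For the second theorem, note that $r\mapsto r(r+2)^2(1+2r)^{-2}$ is an increasing bijection of $(0,1)$.

\begin{teo}[Small amplitude]\label{thm:small}
Let $b\in(0,1)$, and write $b=r(r+2)^2(1+2r)^{-2}$ with $r\in(0,1)$. For all sufficiently small $a>0$ the wave $(a,b)$ is spectrally unstable. As $\kappa$ ranges over an interval of length of order $a^2$, two eigenvalues trace a closed curve near a nonzero point of $\im\R$. After a vertical translation and division by $a^2$, this curve converges as $a\to0$ to an ellipse with horizontal semi-axis
\begin{equation}\label{Gamma}
\Gamma(b)=\frac{\sqrt3\,(1-r)\,\mathfrak p(r)}{16\,(1+2r)^{5/2}(1+r+r^2)(1+4r+r^2)}>0,
\end{equation}
where
\begin{equation}\label{poly}
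\mathfrak p(r):=3-17r+272r^2+260r^3+660r^4+196r^5+88r^6-4r^7 .
\end{equation}
\end{teo}

Both the growth rate and the range of unstable Floquet exponents of this isola are of order $a^2$. This may explain why such waves appear stable numerically.

\begin{teo}[Short waves]\label{thm:short}
Let $q\in\cP$. If $|\tr\tA|>2$, then for every $\kappa\in\R$ there are eigenvalues $\lambda_n$ with
\[
\Im\lambda_n\to\infty,\qquad \Re\lambda_n\to T^{-1}\operatorname{arcosh}\big(\tfrac12|\tr\tA|\big)>0 .
\]
For each $a\in(0,1)$ this is the case for all sufficiently small $b>0$.
\end{teo}

Unbounded unstable spectrum of this type was found for other regularized long-wave models by Bronski--Hur--Wester \cite{BHW}.

\paragraph{Scheme of the proof.} Section \ref{sec:high} gives the asymptotics of $M(\lambda)$ for large $\lambda$, from which Theorem \ref{thm:short} follows. Theorem \ref{thm:generic} rests on the following notion. A \emph{double point} is a pair $(\lambda,\rho)\in\C^2$ with
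\[
\lambda\neq0,\qquad \dim\ker(M(\lambda)-\rho)\ge2 .
\]
In Section \ref{sec:index} we show that, off a null set, a stable wave has a double point. For such a wave the Morse index of $\cL(\omega,0)$ is $1$ at low frequency and at least $2$ at high frequency. Stability provides a curve of real frequencies joining the two regimes, and along it the index can jump only at a double point.

In Section \ref{sec:double} we show that almost no wave has a double point. Otherwise double points could be continued, through complex parameters, to the side $b=0$. There \eqref{sys} is triangular, and we exclude them directly. At no stage do we need to locate the collision.

In Section \ref{sec:small} we prove Theorem \ref{thm:small} by reducing to a $2\times2$ matrix and expanding it. The facts we need on $L_0$ are proved in Appendix \ref{app}.

\section{The monodromy matrix at high frequency}\label{sec:high}

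Fix a connected open neighborhood $\cU\subset\C^2$ of $\cQ$ to which $T$ and $H(Tt)$ extend holomorphically, without zeros. Then $M$, $\tA$ and $\tB$ are holomorphic in $q\in\cU$. We set $\Lambda:=\lambda T$.

\begin{lem}\label{lem:asym}
As $|\Lambda|\to\infty$, locally uniformly in $q\in\cU$,
\begin{align*}
M&=\diag(e^{-\Lambda}\tA,\tB)+\cO\big(|\Lambda|^{-1}(1+|e^{-\Lambda}|)\big),\\
M^{-1}&=\diag(e^{\Lambda}\tA^{-1},\tB^{-1})+\cO\big(|\Lambda|^{-1}(1+|e^{\Lambda}|)\big).
\end{align*}
\end{lem}

\begin{proof}
In the variable $t=s/T$ the system is $\Psi_t=(V_d+V_o-\Lambda J)\Psi$, where $V_d$ and $V_o$ are the block-diagonal and off-diagonal parts of $TV$. The periodic matrix $S:=[J,V_o]$ satisfies $[J,S]=V_o$. So the substitution $\Psi=(\mathrm{Id}+\Lambda^{-1}S)\Phi$ gives
\[
\Phi_t=\big(V_d-\Lambda J+\cO(|\Lambda|^{-1})\big)\Phi .
\]
The propagator of $V_d-\Lambda J$ over a time $\tau\in[0,1]$ is bounded by $Ce^{m\tau}$, with $m:=\max(0,-\Re\Lambda)$. Its monodromy is $\diag(e^{-\Lambda}\tA,\tB)$. Duhamel's formula and Gronwall's inequality give the first estimate. The second follows by integrating backward in $t$.
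\end{proof}

\begin{lem}\label{lem:zeros}
Let $q\in\cQ$ with $b>0$, and let $\kappa\in\R$.
\begin{itemize}
\item[(i)] The eigenvalues lie in a strip $|\Re\lambda|\le C$, uniformly in $\kappa$ and locally uniformly in $q$.
\item[(ii)] For eigenvalues with $|\lambda|\to\infty$, the distance from $e^{(\lambda+\im\kappa)T}$ to $\spec\tA$ tends to $0$, uniformly in $\kappa$.
\item[(iii)] If $e^{(\lambda_0+\im\kappa)T}\in\spec\tA$, there are eigenvalues $\lambda_0+\im n\Omega+o(1)$ as $n\to\pm\infty$.
\end{itemize}
\end{lem}

\begin{proof}
We have $M\to\diag(0,\tB)$ as $\Re\lambda\to+\infty$, and $M^{-1}\to\diag(0,\tB^{-1})$ as $\Re\lambda\to-\infty$. These limits have no eigenvalue on the unit circle, which proves (i). In any vertical strip,
\[
\cD(\lambda,\kappa)=\det(e^{-\lambda T}\tA-e^{\im\kappa T})\det(\tB-e^{\im\kappa T})+\cO(|\lambda|^{-1}),
\]
and the second factor is bounded away from zero. This gives (ii), and (iii) by Hurwitz's theorem.
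\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
The first claim is Lemma \ref{lem:zeros}(iii). The second is Lemma \ref{lem:hill}(ii).
\end{proof}

\section{Stability forces a double point}\label{sec:index}

For real $\omega$ and $\kappa$ the operator $\cL(\omega,\kappa)$ is self-adjoint, bounded below, and has compact resolvent. We denote by $N(\omega,\kappa)$ the number of its negative eigenvalues. The goal of this section is the following.

\begin{prop}\label{prop:force}
There is a null set $\mathcal N$ such that every spectrally stable wave $q\in\cP\setminus\mathcal N$ has a double point.
\end{prop}

\subsection{The Morse index at high and low frequency}

\begin{lem}\label{lem:high}
If $q\in\cP$, then $N(\omega,0)\ge2$ for all large $\omega$.
\end{lem}

\begin{proof}
It suffices to consider a sequence $\omega_j=\nu_j+n_j\Omega$ with integers $n_j\to\infty$ and $\nu_j\to\nu$. By Lemma \ref{lem:hill}(i), the second Bloch eigenvalue of $L_0$ with exponent $\nu$ is at most $0$. Since $3\sigma^2H^{-4}>0$, the operator $(-\im\pa_s+\nu)^2-Q$ has at least two negative eigenvalues. By density there is a two-dimensional space of trigonometric polynomials $f$ on which
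\[
\mathfrak h(f):=\|(-\im\pa_s+\nu)H^2f\|^2-\int_0^T QH^4|f|^2\,\de s
\]
is negative definite. For large $j$ the function $e^{-\im n_j\Omega s}f$ has zero mean, so it equals $K\xi$ for a unique $\xi$ of zero mean. Then $\|D\xi\|=\cO(n_j^{-1})\|f\|$. Since $QH^4=6PH$, formula \eqref{L} gives
\[
(\cL(\omega_j,0)\xi,\xi)=\tfrac13\mathfrak h(f)+o(1)\|f\|^2 . \qedhere
\]
\end{proof}

The operator $\cL(\omega,0)$ acts on constants as multiplication by $\sigma^2\omega^2$, and it preserves the functions of zero mean. Let $\cL_\perp(\lambda)$ be its restriction to the latter, with $\lambda=\im\omega$. It is a real operator for real $\lambda$, and it is self-adjoint for imaginary $\lambda$. By \eqref{QL},
\begin{equation}\label{L00}
\cL(0,0)=\tfrac13KH^2L_0H^2K .
\end{equation}
For $a\neq0$ the function $1/H$ minus its mean lies in the kernel of $\cL_\perp(0)$.

Let $f_q(\lambda)$ be the product of the eigenvalues of $\cL_\perp(\lambda)$ that tend to $0$ as $\lambda\to0$. It is the determinant of $\cL_\perp(\lambda)$ on the range of a Riesz projector, so it is analytic near $0$ \cite[Ch.~VII]{Kato}. It is real on both axes, hence even. We define
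\[
\mathcal N:=\{q\in\cQ:\ b>0,\ f_q''(0)=0\}.
\]

\begin{lem}\label{lem:N}
The set $\mathcal N$ has measure zero.
\end{lem}

\begin{proof}
At $a=0$ we have $H=1$, $P=\frac12$, $\sigma^2=b$ and $\Omega^2=3(1-b)$. On $e^{\im ks}$ the operator $\cL(\omega,0)$ has eigenvalue $(k+\omega)^2(b+k^2/3)-k^2$. For $\omega=0$ and $k\neq0$ this vanishes only at $k=\pm\Omega$. Thus $f_q(\im\omega)=\omega^2(\omega^2-4\Omega^2)$, and $(0,b)\notin\mathcal N$. We also see that $f_q(\lambda)=\cO(\lambda^2)$ for all $q$, including $a=0$.

Fix $q_0$, and continue to $(\lambda,q)$ near $(0,q_0)$ the Riesz projector of the eigenvalue $0$. The corresponding determinant $F(\lambda,q)$ is analytic, and it equals $f_q(\lambda)$ times a factor that does not vanish at $\lambda=0$. So near $q_0$ the set $\mathcal N$ is given by $\pa_\lambda^2F(0,q)=0$. Therefore $\mathcal N$ is a proper real analytic subset of the connected set $\cQ\cap\{b>0\}$.
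\end{proof}

The next lemma uses a parity count of the kind that is customary for co-periodic perturbations, see e.g.\ \cite{BMR}.

\begin{lem}\label{lem:low}
If $q\in\cP\setminus\mathcal N$ is spectrally stable, then $N(\omega,0)=1$ for small $\omega>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:hill}(i), $L_0$ has exactly two nonpositive periodic eigenvalues. The map $\xi\mapsto H^2K\xi$ is injective on functions of zero mean. By \eqref{L00}, $\cL_\perp(0)$ has at most two nonpositive eigenvalues. Hence $N(\omega,0)\le2$ for small $\omega>0$, and it remains to prove that this number is odd.

For real $\lambda>0$ let $N_r(\lambda)$ be the number of negative real eigenvalues of $\cL_\perp(\lambda)$, counted with algebraic multiplicity. By G\aa rding's inequality they are bounded below, locally uniformly in $(\lambda,q)$. The nonreal eigenvalues come in conjugate pairs. So the parity of $N_r$ is locally constant in $(\lambda,q)$ wherever $\cL_\perp(\lambda)$ is invertible.

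By stability, $\cL_\perp(\lambda)$ is invertible for all $\lambda>0$. For large $\lambda$ it stays invertible along the segment from $(a,b)$ to $(0,b)$, by Lemma \ref{lem:zeros}(i) and \eqref{kernels}. At $a=0$ it is a Fourier multiplier whose eigenvalues on $e^{\pm\im n\Omega s}$, $n\ge1$, are conjugate, so $N_r$ is even there. Therefore $N_r(\lambda)$ is even for the wave $q$ and all $\lambda>0$.

Let $n_0$ be the number of negative eigenvalues of $\cL_\perp(0)$. For small $\lambda,\omega>0$,
\[
(-1)^{N_r(\lambda)}=(-1)^{n_0}\sgn f_q(\lambda),\qquad (-1)^{N(\omega,0)}=(-1)^{n_0}\sgn f_q(\im\omega).
\]
Since $f_q$ has a zero of order exactly two at $0$, these signs are opposite. So $N(\omega,0)$ is odd.
\end{proof}

\subsection{Proof of Proposition \ref{prop:force}}

Let $q\in\cP\setminus\mathcal N$ be spectrally stable, and suppose that it has no double point.

\smallskip\noindent\emph{Step 1: $\cD(0,\kappa)\neq0$ for $\kappa\notin\Omega\Z$.} At $\lambda=0$ the second equation in \eqref{sys} says that $\varpi-\sigma^2H^{-2}\eta$ is affine in $s$. For a Floquet solution with multiplier $\rho\ne1$ this function must vanish, and the first equation becomes $L_0\eta=0$. Both multipliers of $L_0$ equal $1$, because $L_0H'=0$. So $\eta=\varpi=0$.

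\smallskip\noindent\emph{Step 2: a curve of frequencies that escapes to infinity.} By stability, for each real $\kappa$ all zeros of $\omega\mapsto\cD(\im\omega,\kappa)$ are real. By Lemma \ref{lem:zeros}(iii) they are unbounded in both directions. By Hurwitz's theorem we can list them, with multiplicity, as
\[
\dots\le\omega_0(\kappa)\le\omega_1(\kappa)\le\omega_2(\kappa)\le\dots,
\]
with each $\omega_j$ continuous on $\R$. We choose the labels so that $\omega_1(0)$ is the smallest positive zero at $\kappa=0$. Since $\cD$ is $\Omega$-periodic in $\kappa$, there is an integer $d$ such that $\omega_j(\kappa-\Omega)=\omega_{j+d}(\kappa)$ for all $j$ and $\kappa$.

As $j\to\infty$ we have $\omega_j\to\infty$ monotonically, hence uniformly on $[-\Omega,0]$. By Lemma \ref{lem:zeros}(ii), $\omega_j(\kappa)+\kappa$ is then within $o(1)$ of a fixed periodic discrete set. Being continuous in $\kappa$, it stays near a single point of that set. Thus $\omega_j(-\Omega)=\omega_j(0)+\Omega+o(1)$, and $d>0$.

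It follows that $\omega_1(-n\Omega)=\omega_{1+nd}(0)$ is positive for all $n\ge0$, and tends to infinity. Together with Step 1, this gives $\omega_1(\kappa)>0$ for all $\kappa\le0$.

\smallskip\noindent\emph{Step 3: conclusion.} There is no double point, so by \eqref{kernels} the kernel of $\cL(\omega_1(\kappa),\kappa)$ has dimension exactly one for all $\kappa\le0$. Hence $N(\omega_1(\kappa),\kappa)$ is constant. Taking $\kappa=-n\Omega$ with $n$ large, Lemma \ref{lem:high} gives
\[
N(\omega_1(0),0)=N(\omega_{1+nd}(0),0)\ge2 .
\]
Negative eigenvalues persist under small perturbations, and $\cL(\omega,0)$ is invertible for $0<\omega<\omega_1(0)$. So $N(\omega,0)\ge2$ on this whole interval. This contradicts Lemma \ref{lem:low}. \qed

\section{Continuation of double points and proof of Theorem \ref{thm:generic}}\label{sec:double}

\begin{prop}\label{prop:null}
The set of $q\in\cP$ that have a double point has measure zero.
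\end{prop}

We use three standard facts on complex analytic sets \cite{Chirka}. The closure of the difference of two analytic sets is analytic. The complement of a proper analytic subset of a connected complex manifold is connected. The image of an analytic set under a proper holomorphic map is analytic (Remmert's theorem).

Regard $M$ as a function of $(q,\Lambda)$, and define
\[
Z:=\{(q,\Lambda,\rho)\in\cU\times\C\times\C:\ \operatorname{rank}(M-\rho)\le2\},\qquad Z^*:=\overline{Z\cap\{\Lambda\neq0\}}\subset Z ,
\]
with the closure taken in $\cU\times\C^2$. Both sets are analytic. Let $\cU'$ be the set of $q\in\cU$ for which neither $\tA$ nor $\tB$ is a multiple of the identity.

For $q=(a,0)$ with $0<a<1$, equations \eqref{hill} are $L_0\eta=0$ and $\varpi''=0$. By Lemma \ref{lem:hill}(i), both $\tA$ and $\tB$ are then nontrivial Jordan blocks with eigenvalue $1$. So $\cU'$ contains these points. It is therefore the complement of a proper analytic subset of $\cU$, and it is connected.

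\subsection{Double points do not escape to infinity}

\begin{lem}\label{lem:barrier}
Let $q_0\in\cU'$. There are a ball $\mathcal B\subset\cU'$ centered at $q_0$, a real $\vartheta$ and an integer $n_0$ with the following property. For $n\geq n_0$, the set $Z$ has no point with $q\in\mathcal B$ and $\Lambda$ on the boundary of
\[
\mathcal R_n:=\{|\Re\Lambda|<n,\ |\Im\Lambda-\vartheta|<2\pi n\}.
\]
\end{lem}

\begin{proof}
In this proof $\tA$ and $\tB$ are evaluated at $q_0$. Choose $\vartheta$ so that the ray $e^{-\im\vartheta}(0,\infty)$ contains no quotient of an eigenvalue of $\tB$ by an eigenvalue of $\tA$. If the claim fails, there are $(q_j,\Lambda_j,\rho_j)\in Z$ with $q_j\to q_0$, $\Lambda_j\in\pa\mathcal R_{n_j}$ and $n_j\to\infty$. Call $M_j$ the corresponding matrices. We pass to subsequences and use Lemma \ref{lem:asym}. Note that the condition that an eigenspace has dimension at least two passes to limits.

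Suppose that $\Re\Lambda_j$ is bounded. Then $\Lambda_j$ lies on a horizontal side, so $e^{-\Lambda_j}\to\zeta\in e^{-\im\vartheta}(0,\infty)$. The limit $\diag(\zeta\tA,\tB)$ has an eigenspace of dimension at least two. Neither block is scalar, so the blocks share an eigenvalue. This contradicts the choice of $\vartheta$.

Suppose that $\Re\Lambda_j\to+\infty$. Then $M_j\to\diag(0,\tB)$, and $\rho_j\to0$ because $\tB$ is not scalar. The other two eigenvalues of $M_j$ tend to those of $\tB$, whose product is $1$. From $\det M_j=e^{-2\Lambda_j}$ we get $e^{-\Lambda_j}/\rho_j\to\pm1$. This number is an eigenvalue of $e^{-\Lambda_j}M_j^{-1}$, with an eigenspace of dimension at least two. But $e^{-\Lambda_j}M_j^{-1}\to\diag(\tA^{-1},0)$, so $\tA$ is scalar, a contradiction.

Suppose that $\Re\Lambda_j\to-\infty$. Then $e^{\Lambda_j}M_j\to\diag(\tA,0)$, and the same reasoning gives $e^{\Lambda_j}\rho_j\to0$ and $\rho_j\to\pm1$. Since $M_j^{-1}\to\diag(0,\tB^{-1})$, the matrix $\tB$ is scalar, again a contradiction.
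\end{proof}

\subsection{The side $b=0$}

We write $\langle\cdot\rangle$ for the mean over a period.

\begin{lem}\label{lem:edge}
There is $a\in(0,1)$ such that $Z^*$ has no point over $q_0=(a,0)$.
\end{lem}

\begin{proof}
\emph{Step 1: choice of $a$.} For $b=0$ consider the analytic functions of $a\in(0,1)$
\[
c_n(a):=\int_0^T\frac{\cos(n\Omega s)}{H}\,\de s=\int_0^{2\pi}\frac{\cos(n\Omega s(\varphi))}{\sqrt{3H}}\,\de\varphi,\qquad m(a):=\sqrt{1-a^2}\,\frac{c_0(a)}{T},
\]
where $s(\varphi)=\int_0^\varphi\sqrt{H/3}\,\de\varphi$. Let $a\to1$. Then $s(\varphi)$ converges uniformly and $T$ has a positive limit. Also $c_0\to\infty$, while $H^{-1/2}$ stays bounded away from $\varphi=\pi$, where $s=T/2$. Hence $c_n/c_0\to(-1)^n$. Moreover $m(a)\to0$ by dominated convergence, because $(1-a^2)/H\le2$.

So no $c_n$ vanishes identically, and $m>0$ is not constant. We fix $a$ such that $c_n(a)\ne0$ for all $n$, and $m'(a)\neq0$.

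By Lemma \ref{lem:hill}(i), $L_0$ is invertible on even periodic functions at $q_0$, hence also for complex $q$ near $q_0$. Let $\psi$ be the even periodic solution of $L_0\psi=H^{-2}$. We claim that at $q_0$
\begin{equation}\label{psi}
\langle\psi H''\rangle\neq0 .
\end{equation}
To see this, vary $E$ in \eqref{profile}, keeping $P_0$ and $\sigma=0$ fixed. The derivative of $H(Tt)$ at fixed $t$ is the even periodic function $\chi=\pa_EH+(T_E/T)sH'$, where $T_E:=\pa_ET$. It satisfies $L_0\chi=-2(T_E/T)H''$. Hence
\[
2(T_E/T)\langle\psi H''\rangle=-\langle H^{-2}\chi\rangle=\pa_E\langle 1/H\rangle .
\]
By scaling, $\langle1/H\rangle=(2P_0)^{-1/2}m(a)$ with $a=\sqrt{1-8P_0/E^2}$. So the right-hand side is nonzero, and \eqref{psi} follows.

\smallskip\noindent\emph{Step 2: no point with $\Lambda\ne0$.} If $\sigma=0$ then $M$ is block triangular, with diagonal blocks $e^{-\Lambda}\tA$ and $\tB$. Each block has a single eigenvalue, with a one-dimensional eigenspace. So at a point of $Z$ we must have
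\begin{equation}\label{tri}
\rho=e^{-\Lambda}=1,
\end{equation}
and \eqref{sys} must have a periodic solution with $\varpi=1$. This holds at $q_0$, and also at nearby complex $q$ with $b=0$.

By \eqref{tri}, $\lambda=\im n\Omega$ with $n\in\Z$. Multiply the first equation in \eqref{sys} by $e^{\lambda s}H'$ and integrate. At $q_0$ this gives
\[
0=\int_0^Te^{\lambda s}H'H^{-2}\,\de s=\lambda\, c_n(a).
\]
Hence $\lambda=0$.

\smallskip\noindent\emph{Step 3: $(q_0,0,1)\notin Z^*$.} Otherwise there is a sequence of double points converging to it. We omit the index of the sequence. By \eqref{tri}, eventually $\sigma^2\neq0$, while $\sigma^2\to0$.

Write $\rho=e^{\im\kappa T}$ and $\nu:=\kappa-\im\lambda$, with complex $\kappa,\nu\to0$ and $\nu\ne\kappa$. Removing the factor $e^{\im\kappa s}$, the Floquet solutions of \eqref{sys} become periodic solutions of
\begin{equation}\label{per}
(D^2-Q)\eta+3H^{-2}\varpi=0,\qquad K^2\varpi=\sigma^2D^2(H^{-2}\eta),
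\end{equation}
with $K=-\im\pa_s+\kappa$ and $D=-\im\pa_s+\nu$. The mean of the second equation is
\begin{equation}\label{mean}
\kappa^2\langle\varpi\rangle=\sigma^2\nu^2\langle H^{-2}\eta\rangle .
\end{equation}
At the limit point, the periodic solutions form the plane spanned by $(-3\psi,1)$ and $(H',0)$. Along the sequence the solution spaces have dimension at least two, so they converge to this plane. Thus there are solutions, converging with all derivatives,
\[
(\eta_1,\varpi_1)\to(-3\psi,1),\qquad (\eta_2,\varpi_2)\to(H',0),\quad\text{with }\langle\varpi_2\rangle=0 .
\]
For the first one, \eqref{mean} gives $\kappa^2=\cO(|\sigma^2\nu^2|)$. Since $\nu\neq\kappa$, we get $\nu\ne0$ and $\kappa=o(\nu)$. For the second one, \eqref{mean} then gives $\langle H^{-2}\eta_2\rangle=0$.

Solving the second equation in \eqref{per} on the nonzero Fourier modes, we find $\varpi_2=\sigma^2H^{-2}\eta_2+\cO(|\sigma^2\nu|)$ in $L^2$. The first equation becomes
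\[
L_0\eta_2=2\im\nu\,\eta_2'+o(\nu).
\]
Multiply by $\psi$, computed at the same parameter as $L_0$, and take the mean. This gives
\[
0=\langle H^{-2}\eta_2\rangle=2\im\nu\big(\langle\psi H''\rangle|_{q_0}+o(1)\big),
\]
which contradicts \eqref{psi}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:null}]
Let $\mathcal E\subset\cU'$ be the set of parameters over which $Z^*$ has a point. Take a ball $\mathcal B$ as in Lemma \ref{lem:barrier}. On $Z$ we have $|\rho|\le\|M\|$. So for $n\ge n_0$ the projection
\[
Z^*\cap(\mathcal B\times\mathcal R_n\times\C)\to\mathcal B
\]
is proper. By Remmert's theorem its image $\mathcal E_n$ is analytic in $\mathcal B$, and $\mathcal E\cap\mathcal B=\bigcup_n\mathcal E_n$.

If $\mathcal B$ meets the interior of $\mathcal E$, then by Baire's theorem some $\mathcal E_n$ has an interior point, and so $\mathcal E_n=\mathcal B$. Thus the interior of $\mathcal E$ is both open and closed in the connected set $\cU'$. By Lemma \ref{lem:edge} it is empty.

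Hence every $\mathcal E_n$ is a proper analytic subset of its ball. A proper analytic subset of a domain in $\C^2$ meets $\R^2$ in a null set. This applies to each $\mathcal E_n$ and to $\cU\setminus\cU'$. Since countably many balls cover $\cU'$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Consider the set of $q\in\cP$ for which $\det(M(\lambda)-\rho)=0$ for some $\Re\lambda>0$ and $|\rho|=1$. All these waves are spectrally unstable, and the set is open by Hurwitz's theorem. In Section \ref{sec:index} stability was used only through the absence of such zeros. So Propositions \ref{prop:force} and \ref{prop:null} show that the complement of this set is null.
\end{proof}

\section{Expansion at small amplitude and proof of Theorem \ref{thm:small}}\label{sec:small}

Fix $b\in(0,1)$, and set $X:=1-b$, $\varepsilon:=a/2$ and $\theta:=\Omega s$. By \eqref{param} we have $\Omega^2=3X+\cO(a^2)$ and $\varphi=\theta+a\beta\sin\theta+\cO(a^2)$, where $\beta:=\frac1{2X}-1$. Hence
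\begin{equation}\label{Hexp}
H=1+\varepsilon(e^{\im\theta}+e^{-\im\theta})+\varepsilon^2\beta(e^{2\im\theta}+e^{-2\im\theta}-2)+\cO(\varepsilon^3).
\end{equation}
The profile is invariant under $(a,\theta)\mapsto(-a,\theta+\pi)$, and $\Omega$, $\sigma^2$, $P_0$ are even in $a$.

Write $\kappa=\Omega k$ and $\kappa+\omega=\Omega\nu$, so that $\lambda=\im\Omega(\nu-k)$. For $k\notin\Z$ we have $\cL=KH^2\cM H^2K$, where
\begin{equation}\label{cM}
\cM:=\tfrac13D^2-2PH^{-3}+\sigma^2H^{-2}D^2K^{-2}H^{-2}.
\end{equation}
At $a=0$ this operator acts on $e^{\im n\theta}$ as multiplication by
\[
m_n=X(\nu+n)^2-1+W_n=\frac{(\nu+n)^2}{w(k+n)^2}-1,\qquad W_n:=b\,\frac{(\nu+n)^2}{(k+n)^2},\qquad w(k):=\frac{k}{\sqrt{b+Xk^2}} .
\]

\subsection{The collision}

The function $w$ is odd and increasing. It is strictly concave on $(0,\infty)$, with $w(1)=1$, so $w'<1$ on $[1,\infty)$. Hence there is a unique $k_*\in(0,1)$ such that
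\[
w(k_*)+w(k_*+2)=2 .
\]
Set $\nu_*:=-w(k_*)\in(-1,0)$, and
\[
k_1:=k_*+1,\qquad \nu_1:=\nu_*+1,\qquad r:=\nu_1/k_1\in(0,1),\qquad Y:=X\nu_1^2 .
\]

\begin{lem}\label{lem:coll}
At $(\nu,k)=(\nu_*,k_*)$ we have $m_n=0$ exactly for $n=0,2$. Moreover
\begin{equation}\label{rpar}
b=\frac{r(r+2)^2}{(1+2r)^2},\qquad X=\frac{1-r^3}{(1+2r)^2},\qquad Y=\frac{3r^2(1-r)}{(1+2r)^2},\qquad m_1=-X(1+4r+r^2).
\end{equation}
\end{lem}

\begin{proof}
By definition $m_0=m_2=0$. For $n=1$ we have $0<\nu_1<1<w(k_1)$. For $n\ge3$ we have $\nu_*+n>w(k_*+n)$, because $w'<1$. For $n\le-1$ we have $|\nu_*+n|>|n|>w(|k_*+n|)$. This proves the first claim.

Both points $(k_1\pm1,\nu_1\pm1)$ satisfy $Xk^2\nu^2+b\nu^2-k^2=0$. The difference and the sum of these two equations give
\[
(X+Xk_1\nu_1)(1+r)=1-br,\qquad m_1=-X(1+4r+r^2).
\]
The first identity is $Y=r(b-r)/(1+r)$. Insert it, together with $m_1=Y-1+br^2$, in the second. The result is $b(1+2r)^2=r(r+2)^2$, and the formulas for $X$ and $Y$ follow.
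\end{proof}

\subsection{Expansion of the reduced matrix}

The operator $\cM:H^2\to L^2$ is analytic in $(\nu,k,a)$ near $(\nu_*,k_*,0)$. By Lemma \ref{lem:coll}, its compression to the modes $n\neq0,2$ is invertible there. So $\cM$ has a kernel if and only if its Schur complement on the modes $0$ and $2$ is singular.

Since $H$ is real and even, the matrix of $\cM$ in the Fourier basis is symmetric, and it is real for real $(\nu,k,a)$. The shift $\theta\mapsto\theta+\pi$ fixes the modes $0$ and $2$, so the Schur complement is even in $a$. It therefore has the form
\begin{equation}\label{red}
\begin{pmatrix}m_0+\cO(a^2)&\varepsilon^2\,\mathfrak t(\nu,k,a)\\ \varepsilon^2\,\mathfrak t(\nu,k,a)&m_2+\cO(a^2)\end{pmatrix},
\end{equation}
with real analytic entries.

\begin{lem}\label{lem:t}
With $\mathfrak p$ as in \eqref{poly},
\[
\mathfrak t_*:=\mathfrak t(\nu_*,k_*,0)=\frac{\mathfrak p(r)}{2(1+2r)^2(1+r+r^2)(1+4r+r^2)}>0 .
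\]
\end{lem}

\begin{proof}
Put $e:=H-1$. The $\cO(a^2)$ corrections to $\Omega$, $\sigma^2$ and $P_0$ contribute only diagonal terms at order $a^2$. Ignoring them,
\[
2PH^{-3}=1+(2b-3)e+(6-8b)e^2+\cO(e^3),\qquad H^{-2}=1-2e+3e^2+\cO(e^3).
\]
By \eqref{Hexp} and \eqref{cM}, the entry of $\cM$ between the modes $n\in\{0,2\}$ and $1$ is $\varepsilon g_n+\cO(\varepsilon^2)$, with
\[
g_n:=3-2b-2W_n-2W_1 .
\]
At order $\varepsilon^2$ the modes $0$ and $2$ are coupled directly and through the mode $1$. This gives
\begin{equation}\label{t1}
\mathfrak t_*=(3-2b)\beta-(6-8b)+(3-2\beta)(W_0+W_2)+4W_1-\frac{g_0g_2}{m_1}.
\end{equation}
Since $m_0=m_2=0$, we have
\[
W_0=b-Y+2X\nu_1,\qquad W_2=b-Y-2X\nu_1,\qquad W_1=m_1+1-Y .
\]
Hence $g_0g_2=(G-2m_1)^2-16XY$, with $G:=4X+4Y-3$. Then \eqref{t1} becomes
\begin{equation}\label{t2}
2\mathfrak t_*=\Big(\frac{4Y-3}{X}+12+4Y-8X\Big)+\frac{2(G^2-16XY)}{X(1+4r+r^2)} .
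\end{equation}
By \eqref{rpar} we have $G=(1-12r-16r^3)(1+2r)^{-2}$, and
\begin{align*}
\frac{4Y-3}{X}+12+4Y-8X&=\frac{1+24r-68r^3-96r^4-108r^5+4r^6}{(1+2r)^2(1-r^3)},\\
\frac{G^2-16XY}{X}&=\frac{1-24r+96r^2+16r^3+384r^4+48r^5+208r^6}{(1+2r)^2(1-r^3)} .
\end{align*}
Over the common denominator $(1+2r)^2(1-r^3)(1+4r+r^2)$, the numerator of \eqref{t2} is
\[
3-20r+289r^2-12r^3+400r^4-464r^5-108r^6-92r^7+4r^8=(1-r)\,\mathfrak p(r).
\]
Finally $\mathfrak p>0$ on $(0,1)$, because $3-17r+272r^2$ has negative discriminant and $88r^6>4r^7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
At the collision $\pa_\nu m_0=2/\nu_*<0$ and $\pa_\nu m_2=2/(\nu_*+2)>0$. So the diagonal entries of \eqref{red} vanish on real analytic graphs
\[
\nu=\nu^{-}(k,a)=-w(k)+\cO(a^2),\qquad \nu=\nu^{+}(k,a)=w(k+2)-2+\cO(a^2).
\]
Since $\nu_*(\nu_*+2)=\nu_1^2-1$, the determinant of \eqref{red} vanishes if and only if
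\begin{equation}\label{det}
(\nu-\nu^-)(\nu-\nu^+)+a^4\,\Theta(\nu,k,a)=0 ,
\end{equation}
where $\Theta$ is real analytic and
\[
\Theta_*:=\Theta(\nu_*,k_*,0)=\tfrac1{64}\,\mathfrak t_*^2\,(1-\nu_1^2)>0 .
\]
Put $v_0:=w'(k_*)$ and $v_2:=w'(k_*+2)$, so that $v_0>v_2>0$. The two graphs cross transversally at a point $(\nu_a,k_a)=(\nu_*,k_*)+\cO(a^2)$. Set $k=k_a+a^2\tau$ and $\nu=\nu_a+a^2z$. For bounded $\tau$ and $z$, equation \eqref{det} becomes
\[
(z+v_0\tau)(z-v_2\tau)+\Theta_*+\cO(a^2)=0 ,
\]
with a real analytic remainder. By Rouch\'e's theorem it has two roots in a large fixed disc. Their sum and product are real analytic in $(\tau,a)$. So the roots are $z_\pm=z_c\pm\im\sqrt{\Delta}$, with real analytic
\[
z_c=\tfrac12(v_2-v_0)\tau+\cO(a^2),\qquad \Delta=\Theta_*-\tfrac14(v_0+v_2)^2\tau^2+\cO(a^2).
\]
For small $a$, the function $\Delta$ is positive between two simple zeros in $\tau$. On that interval the eigenvalues
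\[
\lambda_\pm=\im\Omega(\nu_a-k_a)+a^2\Omega\big(\im(z_c-\tau)\mp\sqrt\Delta\big)
\]
trace a closed curve near the nonzero point $\im\sqrt{3X}(\nu_*-k_*)$. After translation and division by $a^2$, it converges to an ellipse with horizontal semi-axis $\sqrt{3X\Theta_*}$. By \eqref{rpar},
\[
X(1-\nu_1^2)=X-Y=\frac{(1-r)^2}{1+2r}.
\]
With Lemma \ref{lem:t}, this gives $\sqrt{3X\Theta_*}=\Gamma(b)$.
\end{proof}

\appendix

\section{The period of the cnoidal waves and the operator $L_0$}\label{app}

Here $T$ is regarded as a function of the constants $(E,P_0,\sigma^2)$ in \eqref{profile}. We allow $0\le h_1<h_2<h_3$.

\begin{lem}\label{lem:period}
We have $T_E=\pa_ET>0$.
\end{lem}

\begin{proof}
Take a branch of $\sqrt R$ on $\C\setminus\big((-\infty,h_1]\cup[h_2,h_3]\big)$. For a suitably oriented loop around $[h_2,h_3]$ we have $\sqrt3\,T=\oint zR(z)^{-1/2}\de z$. The form $R'R^{-3/2}\de z$ is exact, where $R'=\de R/\de z$. Hence
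\[
-2\sqrt3\,T_E=\oint\frac{z^3+\gamma R'(z)}{R(z)^{3/2}}\,\de z,\qquad \gamma:=-\frac{h_1^3}{R'(h_1)}\ge0 .
\]
The numerator vanishes at $h_1$. It is strictly increasing on $(-\infty,h_1]$, because $R''=2E-6z>0$ there. The integrand is $\cO(|z|^{-3/2})$ at infinity and $\cO(|z-h_1|^{-1/2})$ at $h_1$. So we may deform the loop onto the other cut, and the integral equals
\[
\pm2\int_{-\infty}^{h_1}\frac{z^3+\gamma R'(z)}{|R(z)|^{3/2}}\,\de z\ne0 .
\]
Thus $T_E$ has a constant sign on the connected set $0\le h_1<h_2<h_3$. For $h_1=0$ and fixed $P_0$ we have $T=\int_0^{2\pi}\sqrt{H/3}\,\de\varphi\to\infty$ as $E\to\infty$. So the sign is positive.
\end{proof}

We use the following classical facts on a Hill equation with an even $T$-periodic potential \cite{MW}. The periodic eigenvalues satisfy $\mu_1<\mu_2\le\mu_3<\mu_4\le\dots$. The eigenfunctions with two zeros per period belong to $\mu_2$ and $\mu_3$. The number $\mu_2$ is the top of the second band and $\mu_3$ is the bottom of the third. Finally, let $y_1$ and $y_2$ be the even and odd solutions with $y_1(0)=y_2'(0)=1$. Then the trace of the monodromy matrix is
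\begin{equation}\label{disc}
2+4\,y_1'(T/2)\,y_2(T/2).
\end{equation}

\begin{lem}\label{lem:hill}
Let $0<a<1$.
\begin{itemize}
\item[(i)] For $0\le b<1-a$, the periodic eigenvalues of $L_0$ satisfy $\mu_1<\mu_2=0<\mu_3$. The periodic kernel is spanned by the odd function $H'$, and the monodromy matrix of $L_0y=0$ is a nontrivial Jordan block with eigenvalue $1$.
\item[(ii)] For small $b>0$ we have $\tr\tA>2$.
\end{itemize}
\end{lem}

\begin{proof}
For the equation $L_0y=0$ we have $y_2=H'/H''(0)$ and $y_1=\pa_EH/\pa_Eh_3$. Here $\pa_Eh_3=-h_3^2/R'(h_3)>0$, and $H''(0)<0<H''(T/2)$. Differentiating $H'(T/2)=0$ in $E$ and using Lemma \ref{lem:period},
\[
y_1'(T/2)=-\frac{H''(T/2)\,T_E}{2\,\pa_Eh_3}<0 .
\]
So $y_1$ is not periodic. This gives the claims on the kernel and on the Jordan block.

Now consider $L_0y=\epsilon\,g\,y$, where $g>0$ is even and periodic, and $\epsilon>0$ is small. For this equation we still have $y_1'(T/2)<0$. Integrating the identity $(y_2H''-y_2'H')'=\epsilon g\,y_2H'$, we find
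\[
y_2(T/2)\,H''(T/2)=\epsilon\Big(\frac1{H''(0)}\int_0^{T/2}g\,(H')^2\,\de s+o(1)\Big)<0 .
\]
So the trace \eqref{disc} is larger than $2$. The required smallness of $\epsilon$ is locally uniform in $b\ge0$ and in $g$.

With $g=1$, this shows that small positive numbers lie in a spectral gap of $L_0$. Since $H'$ has two zeros per period, $0\in\{\mu_2,\mu_3\}$. Hence $0=\mu_2<\mu_3$, which proves (i). With $g=H^{-4}$ and $\epsilon=3\sigma^2$, the equation is $y''+Qy=0$. This proves (ii).
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AL} B. Alvarez-Samaniego, D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. 171 (2008).

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka, L. M. Rodrigues, \emph{Co-periodic stability of periodic waves in some Hamiltonian PDEs}, Nonlinearity 29 (2016).

\bibitem{BCMV} M. Berti, L. Corsi, A. Maspero, P. Ventura, \emph{Infinitely many isolas of modulational instability for Stokes waves}, arXiv:2405.05854.

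\bibitem{BHW} J. C. Bronski, V. M. Hur, S. L. Wester, \emph{Superharmonic instability for regularized long-wave models}, Nonlinearity 36 (2023).

\bibitem{CC} J. D. Carter, R. Cienfuegos, \emph{The kinematics and stability of solitary and cnoidal wave solutions of the Serre equations}, Eur. J. Mech. B Fluids 30 (2011).

\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{DO} B. Deconinck, K. Oliveras, \emph{The instability of periodic surface gravity waves}, J. Fluid Mech. 675 (2011).

\bibitem{DT} B. Deconinck, O. Trichtchenko, \emph{High-frequency instabilities of small-amplitude solutions of Hamiltonian PDEs}, Discrete Contin. Dyn. Syst. 37 (2017).

\bibitem{EGS} G. A. El, R. H. J. Grimshaw, N. F. Smyth, \emph{Unsteady undular bores in fully nonlinear shallow-water theory}, Phys. Fluids 18 (2006).

\bibitem{GN} A. E. Green, P. M. Naghdi, \emph{A derivation of equations for wave propagation in water of variable depth}, J. Fluid Mech. 78 (1976).

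\bibitem{HY} V. M. Hur, Z. Yang, \emph{Unstable Stokes waves}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{Li} Y. A. Li, \emph{Linear stability of solitary waves of the Green--Naghdi equations}, Comm. Pure Appl. Math. 54 (2001).

\bibitem{MS} R. S. MacKay, P. G. Saffman, \emph{Stability of water waves}, Proc. R. Soc. Lond. A 406 (1986).

\bibitem{MW} W. Magnus, S. Winkler, \emph{Hill's Equation}, Interscience, 1966.

\bibitem{MID} D. Mitsotakis, B. Ilan, D. Dutykh, \emph{On the Galerkin/finite-element method for the Serre equations}, J. Sci. Comput. 61 (2014).

\bibitem{NRS} P. Noble, L. M. Rodrigues, C. Sun, \emph{Spectral instability of small-amplitude periodic waves of the electronic Euler--Poisson system}, Nonlinearity 36 (2023).

\bibitem{RSY} L. M. Rodrigues, C. Sun, Z. Yang, \emph{Spectral instability of finite-depth Stokes waves of arbitrary amplitude}, arXiv:2612.24996.

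\bibitem{Serre} F. Serre, \emph{Contribution \`a l'\'etude des \'ecoulements permanents et variables dans les canaux}, La Houille Blanche 8 (1953).

\bibitem{TGS} S. Tkachenko, S. Gavrilyuk, K.-M. Shyue, \emph{Hyperbolicity of the modulation equations for the Serre--Green--Naghdi model}, Water Waves 2 (2020).

\end{thebibliography}
\end{footnotesize}
\end{document}
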